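\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Balanced metrics on $(n-2)$-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
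We prove that a compact complex manifold of dimension $n$ with a closed positive definite $(n-2,n-2)$-form is balanced if and only if it is strongly Gauduchon. For $n=2$ this gives back the Buchdahl--Lamari theorem. We deduce the last step of the Alessandrini--Bassanelli conjecture for positive definite forms on all manifolds with $b_1=2h^{0,1}$, in particular on $\partial\bar\partial$-manifolds, and for forms of Hodge--Riemann type as soon as $b_1$ is even. Two compact quotients of Lie groups show that neither hypothesis of the criterion can be removed.
\end{abstract}

\maketitle

\section{Introduction}

A large part of non-K\"ahler geometry is concerned with the weaker conditions that a Hermitian metric may still satisfy. Let $X$ be a compact connected complex manifold of dimension $n\ge2$. By \cite{Ga}, every conformal class on $X$ contains a metric with $dd^c\omega^{n-1}=0$. A metric is \textit{balanced} if $d\omega^{n-1}=0$ \cite{Mi}, and \textit{strongly Gauduchon} if $\partial\omega^{n-1}$ is $\bar\partial$-exact \cite{Po13}. We use the same words for manifolds admitting such metrics.

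The strongly Gauduchon property is by far the easier of the two to obtain. For instance, it follows from the numerical identity $b_1=2h^{0,1}$ \cite{PU}. On surfaces the two properties coincide, and this fact is the analytic content of the theorem of Buchdahl \cite{Bu} and Lamari \cite{La1,La2} that a surface with even $b_1$ is K\"ahler. In higher dimension they differ. Popovici conjectured \cite{Po15} that a manifold satisfying the $\partial\bar\partial$-lemma is nevertheless balanced.

Between K\"ahler and balanced metrics lie the \textit{$p$-K\"ahler structures} of \cite{AA}. These are closed $(p,p)$-forms which are \textit{transverse}, that is, positive on every complex $p$-plane. The cases $p=1$ and $p=n-1$ correspond to K\"ahler and balanced metrics. According to the Alessandrini--Bassanelli conjecture, a $p$-K\"ahler manifold should be $(p+1)$-K\"ahler. The positive results concern homogeneous examples, such as nilmanifolds of dimension $4$ \cite{FM24} and almost abelian solvmanifolds \cite{MM}; see also the obstructions in \cite{FGM}. The last step of the conjecture, $p=n-2$, is the one that should produce a metric, and in dimension $4$ it is the only step in question. This degree also arises in non-abelian Hodge theory \cite{CW,FM}, where the form $\Omega$ is \textit{positive definite}: $\sigma\wedge\bar\sigma\wedge\Omega>0$ for all non-zero $(2,0)$-covectors $\sigma$, and not only for the decomposable ones.

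\smallskip
The purpose of this paper is to study this last step on arbitrary compact manifolds, with no symmetry assumption. We only need an integrated form of positive definiteness:
\begin{equation}\label{P}
\int_X\sigma\wedge\bar\sigma\wedge\Omega>0\quad\text{for every non-zero $\partial$-exact $(2,0)$-form $\sigma\in L^2$.}
\end{equation}
Our results are collected in the following statement.

\begin{maintheorem}
Let $X$ be a compact complex manifold of dimension $n\ge2$ with an $(n-2)$-K\"ahler structure $\Omega$ which is positive definite or, more generally, satisfies \eqref{P}. Then,
\begin{enumerate}[label=(\roman*)]
\item\label{M1} every exact real current of degree $2$ with positive $(1,1)$-component is of type $(1,1)$;
\item\label{M2} $X$ is balanced if and only if it is strongly Gauduchon;
\item\label{M3} $X$ is balanced if $b_1=2h^{0,1}$, in particular if $H^1(X,\mathcal O_X)=0$ or if $X$ satisfies the $\partial\bar\partial$-lemma;
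\item\label{M4} $X$ is balanced if $\Omega$ is of Hodge--Riemann type and $b_1$ is even.
\end{enumerate}
\end{maintheorem}

For $n=2$ and $\Omega=1$, item \ref{M4} is the Buchdahl--Lamari theorem, of which we obtain another proof. In general, \ref{M4} applies to every closed form $\omega_1\wedge\dots\wedge\omega_{n-2}$ whose factors are Hermitian metrics, closed or not. Item \ref{M3} confirms, in the presence of such an $\Omega$, both the last step of the Alessandrini--Bassanelli conjecture and Popovici's conjecture.

The criterion in \ref{M2} is sharp in two ways:
\begin{itemize}
\item a solvmanifold of dimension $5$ carries a positive definite $3$-K\"ahler structure and is not strongly Gauduchon, so the conjecture does need an extra hypothesis;
\item there is a strongly Gauduchon $(n-2)$-K\"ahler manifold which is not balanced, so \eqref{P} cannot be omitted.
\end{itemize}
We do not know whether either phenomenon occurs in dimension $4$. The conjecture for fourfolds is therefore reduced to these two questions, but not settled in full.

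For a smooth form $\beta$, item \ref{M1} follows at once from $\int_X\beta\wedge\beta\wedge\Omega=0$. On surfaces this identity goes back to Harvey and Lawson \cite{HL}, and it was extended to currents in \cite{La2,CT} by approximation with pluriclosed metrics, a method specific to dimension $2$. For a current the difficulty is real, since a divisor can have negative self-intersection. We regularize by the heat flow and show first that $\beta^{2,0}$ is square integrable. We then show that the part of $\beta^{1,1}$ carried by its polar set is closed, and we intersect $\beta$ with the remainder. The idea of an energy for $dd^c$-closed currents is due to Forn\ae ss and Sibony \cite{FS}, in the K\"ahler setting. Our cut-off argument adapts the proof of the Skoda--El Mir theorem \cite{Sk,EM,Si} to currents which are closed only up to an $L^2$ form. It replaces a Siu decomposition, for which we refer to \cite{CT,DNN}.

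The paper is organized as follows. Section \ref{secPre} contains the preliminaries. Section \ref{secCur} proves an energy inequality valid on every $(n-2)$-K\"ahler manifold (Theorem \ref{energy}). In Section \ref{secBal} we deduce items \ref{M1} and \ref{M2} (Theorem \ref{criterion}), item \ref{M3} (Corollary \ref{numerical}) and item \ref{M4} (Corollary \ref{parity}). The two examples are built in Section \ref{secEx}. The Appendix contains the proofs of two estimates on the heat semigroup.

\section{Preliminaries on positive forms and currents}\label{secPre}

We fix a Hermitian metric on $X$, with distance $\delta$ and Hodge Laplacian $\Delta$. We write $\norm{\cdot}$ for the $L^2$ norm, $W^s$ for the $L^2$-Sobolev spaces, and $d^c=i(\bar\partial-\partial)$. The letter $C$ stands for constants which may change from line to line. On forms and currents of degree $2$, $\Pi$ is the projection onto the $(1,1)$-component, and $\Pi^\perp=1-\Pi$.

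\subsection{Positive forms}

\begin{definition}
A real $(n-2,n-2)$-form $\Omega$ is \textit{transverse} if $\sigma\wedge\bar\sigma\wedge\Omega>0$ for every non-zero decomposable $(2,0)$-covector $\sigma$, and \textit{positive definite} if this holds for every non-zero $(2,0)$-covector. It is \textit{of Hodge--Riemann type} if it is positive definite and, at each point, the quadratic form $\xi\mapsto\xi\wedge\xi\wedge\Omega$ on real $(1,1)$-covectors has signature $(1,n^2-1)$.
\end{definition}

Products of $n-2$ Hermitian metrics are of Hodge--Riemann type by \cite{Ti}. If $\Omega$ is transverse, then
\begin{equation}\label{pos}
S\wedge S'\wedge\Omega\ge0\qquad\text{for all semipositive $(1,1)$-forms }S,S'.
\end{equation}
Moreover, comparing types, all $2$-forms $\beta,\beta'$ satisfy
\begin{equation}\label{split}
\beta\wedge\beta'\wedge\Omega=\Pi\beta\wedge\Pi\beta'\wedge\Omega+\Pi^\perp\beta\wedge\Pi^\perp\beta'\wedge\Omega.
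\end{equation}

The next lemma is obvious for positive definite forms.

\begin{lemma}\label{garding}
If $\Omega$ is transverse, there are $c,C>0$ such that every smooth $\partial$-closed $(2,0)$-form $\sigma$ satisfies
\[
c\norm{\sigma}^2\le\int_X\sigma\wedge\bar\sigma\wedge\Omega+C\norm{\sigma}_{W^{-2}}^2.
\]
\end{lemma}

\begin{proof}
The integral equals $\langle A\sigma,\sigma\rangle_{L^2}$ for a Hermitian endomorphism $A$ of $\Lambda^{2,0}$. If $\xi\ne0$ is a real covector, a $(2,0)$-covector annihilated by $\xi^{1,0}\wedge\cdot$ is decomposable, so $A$ is positive on such covectors. By compactness, for $\lambda$ large, the operator $A+\lambda\,\partial^*(1+\Delta)^{-1}\partial$ of order $0$ has positive definite principal symbol. It coincides with $A$ on $\partial$-closed forms, and we conclude by G\aa rding's inequality.
\end{proof}

\subsection{Positive currents}

We will use the following two characterizations.

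\begin{proposition}[\cite{Mi,Po13}]\label{HB}
The manifold $X$ is balanced if and only if no non-zero positive $(1,1)$-current is the $(1,1)$-component of an exact real current. It is strongly Gauduchon if and only if no non-zero positive $(1,1)$-current is exact.
\end{proposition}

Let $\beta$ be a closed real current of degree $2$. We write
\begin{equation}\label{beta}
\beta=T+B,\qquad T=\Pi\beta,\qquad B=\sigma+\bar\sigma,\qquad\sigma=\beta^{2,0},
\end{equation}
and assume that $T$ is positive, with trace measure $\mu$. From $d\beta=0$ we get $\bar\partial\sigma=-\partial T$, and hence $dd^cT=0$. By Skoda's theorem \cite{Sk}, in local coordinates the Euclidean trace mass of $T$ in a ball of radius $r$, divided by $r^{2n-2}$, is then a non-decreasing function of $r$. Consequently,
\begin{equation}\label{morrey}
\mu\{y:\delta(x,y)<r\}\le Cr^{2n-2}\qquad\text{for all }x\in X,\ r>0.
\end{equation}
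The \textit{polar set} of $T$ is the Borel set of zero volume
\[
Z=\Big\{x\in X:\int_X\delta(x,y)^{2-2n}\,d\mu(y)=\infty\Big\}.
\]

\subsection{The heat semigroup}

Let $K_t=e^{-t\Delta}$, for $0<t\le1$. This operator is smoothing, commutes with $d$ and preserves cohomology classes. It preserves neither types nor positivity, and the next two lemmas, proved in the Appendix, measure the defect.

\begin{lemma}\label{heatT}
Let $T$ be a positive $(1,1)$-current with trace measure $\mu$, and set
\[
m_t(x)=1+\int_Xt^{-n}e^{-\delta(x,y)^2/8t}\,d\mu(y).
\]
Then $\Pi K_tT=S_t+E_t$, where $S_t$ is a semipositive $(1,1)$-form and, pointwise,
\[
|S_t|\le Cm_t,\qquad|E_t|\le Ct\,m_t,\qquad|\Pi^\perp K_tT|\le Ct^{1/2}m_t.
\]
\end{lemma}

\begin{lemma}\label{heatB}
If $B$ is a current of degree $2$ with $\Pi B=0$, then
\[
\norm{\Pi K_tB}\le C\int_0^t(t-s)^{-1/2}\norm{K_sB}\,ds.
\]
If moreover $B\in L^2$, then $\norm{\Pi K_tB}=o(t^{1/2})$ as $t\to0$.
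\end{lemma}

\section{Closed currents with positive $(1,1)$-component}\label{secCur}

In this section $\Omega$ is any $(n-2)$-K\"ahler structure, and $\beta=T+B$ is a closed real current as in \eqref{beta}, with $T\ge0$. We keep the notation of Lemma \ref{heatT}. Splitting $X$ into dyadic annuli around $x$ and using \eqref{morrey}, we get $m_t\le C/t$. Since also $\int_Xm_t\le C$, we have
\begin{equation}\label{mt}
\norm{m_t}\le Ct^{-1/2}.
\end{equation}

\subsection{Finiteness of the energy}

\begin{proposition}\label{L2}
The current $B$ has coefficients in $L^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{heatT} and \eqref{mt}, $\norm{K_tT}\le Ct^{-1/2}$. Hence $\int_0^1t^{1/2}\norm{K_tT}^2dt$ is finite, which by the spectral theorem means that $T\in W^{-3/2}$. The operator $\bar\partial^*\bar\partial$ is elliptic on $(2,0)$-forms and $\bar\partial\sigma=-\partial T$, so $B\in W^{-3/2}$ as well. Therefore, setting
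\[
M_a=\sup_{0<t\le1}t^a\norm{K_tB},
\]
we have $M_{3/4}<\infty$. We claim that
\begin{equation}\label{boot}
M_{a/2}^2\le C(1+M_a)\qquad\text{for }0<a\le3/4,
\end{equation}
with $C$ independent of $a$.

Assume that $M_a<\infty$, and let $\varepsilon_t=\norm{E_t}+\norm{\Pi K_tB}$. Lemmas \ref{heatT} and \ref{heatB}, together with \eqref{mt}, give $\varepsilon_t\le C(1+M_a)t^{1/2-a}$. The case $a=3/4$ shows in particular that $\varepsilon_t\le Ct^{-1/2}$. Since also $\norm{S_t}\le Ct^{-1/2}$, we obtain
\begin{equation}\label{err}
(\norm{S_t}+\varepsilon_t)\,\varepsilon_t\le C(1+M_a)t^{-a}.
\end{equation}
Now $\Pi K_t\beta=S_t+E_t+\Pi K_tB$, so by \eqref{pos} and \eqref{err},
\[
\int_X\Pi K_t\beta\wedge\Pi K_t\beta\wedge\Omega\ge-C(1+M_a)t^{-a}.
\]
The form $K_t\beta$ is closed and cohomologous to $\beta$, so $\int_XK_t\beta\wedge K_t\beta\wedge\Omega$ does not depend on $t$. By \eqref{split}, the form $\sigma_t=(K_t\beta)^{2,0}$ thus satisfies
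\[
\int_X\sigma_t\wedge\bar\sigma_t\wedge\Omega\le C(1+M_a)t^{-a}.
\]
This form is $\partial$-closed, and bounded in $W^{-2}$ uniformly in $t$. Lemma \ref{garding} yields $\norm{\sigma_t}^2\le C(1+M_a)t^{-a}$. Finally,
\[
K_tB=\sigma_t+\bar\sigma_t+\Pi K_tB-\Pi^\perp K_tT.
\]
The third term is estimated by \eqref{err}, and the last one is bounded in $L^2$ by Lemma \ref{heatT} and \eqref{mt}. Hence $\norm{K_tB}^2\le C(1+M_a)t^{-a}$, which is \eqref{boot}.

Iterating \eqref{boot} from $a=3/4$, we see that $M_a$ stays bounded along a sequence $a\to0$. Thus $K_tB$ is bounded in $L^2$, and $B\in L^2$.
\end{proof}

\subsection{Removing the polar part}

\begin{proposition}\label{cut}
The current $\beta'=\one_{X\setminus Z}\,T+B$ is closed.
\end{proposition}

\begin{proof}
The statement is local. We work in a coordinate ball $U$, which we shrink when needed, with the flat K\"ahler form $\omega_0$ and the Euclidean norms. We denote by $|T|$ the trace of $T$, and by $\Delta_0=\sum\partial^2/\partial x_j^2$ the Euclidean Laplacian on functions.

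\textit{Step 1: a primitive of $\beta$.} Let $u\le0$ be the Newtonian potential of $\one_U|T|$, normalized so that $dd^cu\wedge\omega_0^{n-1}=T\wedge\omega_0^{n-1}$ on $U$. It is subharmonic, and $\{u=-\infty\}=Z\cap U$. The $(1,1)$-current $\tau=T-dd^cu$ is primitive, so $*\tau$ is a constant multiple of $\tau\wedge\omega_0^{n-2}$. Since $d\tau=-dB$ and $B\in L^2$ by Proposition \ref{L2}, both $d\tau$ and $d^*\tau$ are locally in $W^{-1}$. By ellipticity, $\tau$ is locally in $L^2$. The closed $L^2$ form $\tau+B$ can then be written as $da$, with $a$ a real $1$-form in $W^1$. Thus
\[
\beta=d\gamma,\qquad\gamma=d^cu+a.
\]
Convolution with a radial mollifier $\rho_\epsilon$ gives smooth $u_\epsilon,a_\epsilon,T_\epsilon,B_\epsilon$ satisfying the same relations, with $T_\epsilon\ge0$ and $\Pi B_\epsilon=0$. We fix $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$, and for $k\ge1$ we set
\[
w=e^{u_\epsilon/k}\in(0,1].
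\]
In Steps 2 and 3 we omit the index $\epsilon$, and the constants depend neither on $\epsilon$ nor on $k$.

\textit{Step 2: a weighted estimate.} We have $\Delta_0w=k^{-1}w\,\Delta_0u+k^{-2}w|du|^2$, where $\Delta_0u$ is a positive multiple of $|T|$. In particular $|dw|^2\le\Delta_0w$. For $f\in C_c^\infty(U)$, it follows that
\[
\int f^2\Delta_0w=-2\int f\langle df,dw\rangle\le2\norm{df}\Big(\int f^2\Delta_0w\Big)^{1/2},
\]
so $\int f^2\Delta_0w\le4\norm{df}^2$. Applying this to $\eta$ and to the coefficients of $\eta a$, we get
\begin{equation}\label{hardy}
\int\eta^2w(1+|a|^2)|T|\le Ck,\qquad\int\eta^2w(1+|a|^2)|du|^2\le Ck^2.
\end{equation}
Consider the non-negative quantity
\[
I=\int\eta^2w\,du\wedge d^cu\wedge T\wedge\omega_0^{n-2}.
\]
At a given point, choose unitary coordinates in which $T$ is diagonal, with eigenvalues $\lambda_l\ge0$, and write $\partial u=\sum u_jdz_j$. Up to positive constants, $du\wedge d^cu\wedge T\wedge\omega_0^{n-2}$ equals $\sum_{j\ne l}|u_j|^2\lambda_l$, and $|du\wedge T|^2=|d^cu\wedge T|^2$ equals $\sum_{j\ne l}|u_j|^2\lambda_l^2$. The Cauchy--Schwarz inequality therefore gives, for every function $f$,
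\begin{equation}\label{CS}
\int\eta w|f|\,|du\wedge T|\le CI^{1/2}\Big(\int wf^2|T|\Big)^{1/2}.
\end{equation}

We now apply Stokes' theorem to $\eta^2w\,\gamma\wedge\beta\wedge\omega_0^{n-2}$. By \eqref{split}, $\beta\wedge\beta\wedge\omega_0^{n-2}\ge0$. Since $dw=k^{-1}w\,du$, we find
\begin{equation}\label{stokes}
\int\eta^2w\,du\wedge\gamma\wedge\beta\wedge\omega_0^{n-2}\le2k\,\Big|\int\eta w\,d\eta\wedge\gamma\wedge\beta\wedge\omega_0^{n-2}\Big|.
\end{equation}
The form $du\wedge d^cu\wedge B\wedge\omega_0^{n-2}$ vanishes for type reasons. By \eqref{hardy} and \eqref{CS}, the left-hand side of \eqref{stokes} is thus at least
\[
I-C\int\eta^2w|a|\big(|du\wedge T|+|du||B|\big)\ge I-C(k^{1/2}I^{1/2}+k).
\]
By the same estimates, the integral on the right-hand side is bounded by
\[
C\int\eta w|d\eta|\big(|du\wedge T|+|a||T|+|du||B|+|a||B|\big)\le C(I^{1/2}+k).
\]
Hence $I\le C(kI^{1/2}+k^2)$, that is,
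\begin{equation}\label{I}
I\le Ck^2.
\end{equation}

\textit{Step 3: the cut-off.} We have
\[
d\big((2w-w^2)\beta\big)=2k^{-1}(1-w)w\,du\wedge(T+B).
\]
Let $\psi$ be a test form of degree $2n-3$ supported in $\{\eta=1\}$. Then \eqref{hardy}, \eqref{CS} and \eqref{I} give
\begin{equation}\label{test}
\Big|\int(2w-w^2)\beta\wedge d\psi\Big|^2\le C_\psi\int\eta^2w(1-w)^2\big(|T|+|B|^2\big).
\end{equation}

\textit{Step 4: passing to the limit.} We first let $\epsilon\to0$, with $k$ fixed. For $j\ge1$, the function $e^{ju/k}$ is subharmonic and $u_\epsilon\ge u$, so
\[
e^{ju(x)/k}\le(\rho_\epsilon*w^j)(x)\le\sup_{|y-x|\le2\epsilon}e^{ju(y)/k}.
\]
By upper semicontinuity, $\rho_\epsilon*w^j\to e^{ju/k}$ at every point. For a test function $\phi$, the difference $\rho_\epsilon*(\phi w^j)-\phi\,(\rho_\epsilon*w^j)$ tends to $0$ uniformly. Dominated convergence then shows that $w^jT_\epsilon\to e^{ju/k}T$ weakly. Moreover, $B_\epsilon\to B$ locally in $L^2$. Therefore \eqref{test} holds for the original currents $\beta,T,B$, with $w=e^{u/k}$.

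We finally let $k\to\infty$. Then $w\to\one_{U\setminus Z}$ pointwise, so the right-hand side of \eqref{test} tends to $0$. As $Z$ has zero volume, the left-hand side tends to $|\int\beta'\wedge d\psi|^2$. Hence $d\beta'=0$.
\end{proof}

\subsection{The energy inequality}

\begin{theorem}\label{energy}
Let $\Omega$ be an $(n-2)$-K\"ahler structure on $X$, and let $\beta$ be a closed real current of degree $2$ with positive $(1,1)$-component. Then $\sigma=\beta^{2,0}$ is in $L^2$, and the closed current $\beta'$ of Proposition \ref{cut} satisfies
\[
2\int_X\sigma\wedge\bar\sigma\wedge\Omega\le[\beta]\cdot[\beta']\cdot[\Omega],
\]
where the right-hand side is the intersection number of the de Rham classes.
\end{theorem}

\begin{proof}
Let $T'=\one_{X\setminus Z}T$, with trace measure $\mu'=\one_{X\setminus Z}\,\mu$. Let $S_t',E_t'$ and $m_t'\le m_t$ be associated with $T'$ by Lemma \ref{heatT}. We first show that
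\begin{equation}\label{small}
\lim_{t\to0}\ t\int_Xm_tm_t'=0.
\end{equation}
The inequality $\delta(y,z)^2\le2\delta(x,y)^2+2\delta(x,z)^2$ gives
\[
\int_Xt^{-2n}e^{-(\delta(x,y)^2+\delta(x,z)^2)/8t}\,dx\le Ct^{-n}e^{-\delta(y,z)^2/32t}.
\]
Therefore
\[
t\int_Xm_tm_t'\le Ct+C\int_X\nu_t\,d\mu',\qquad\nu_t(y):=\int_Xt^{1-n}e^{-\delta(y,z)^2/32t}\,d\mu(z).
\]
The functions $\nu_t$ are uniformly bounded, by \eqref{morrey}. The integrand defining $\nu_t(y)$ is at most $C\delta(y,z)^{2-2n}$, and it tends to $0$ for $z\ne y$. So $\nu_t(y)\to0$ for every $y\notin Z$. Since $\mu'(Z)=0$, this proves \eqref{small}.

For every $t$, by \eqref{split}, the number $[\beta]\cdot[\beta']\cdot[\Omega]$ is the sum of
\[
J_1(t)=\int_X\Pi K_t\beta\wedge\Pi K_t\beta'\wedge\Omega\quad\text{and}\quad J_2(t)=\int_X\Pi^\perp K_t\beta\wedge\Pi^\perp K_t\beta'\wedge\Omega.
\]
In $J_1$ we write $\Pi K_t\beta=S_t+E_t+\Pi K_tB$ and $\Pi K_t\beta'=S_t'+E_t'+\Pi K_tB$, and we discard $S_t\wedge S_t'\wedge\Omega\ge0$. This gives
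\[
J_1(t)\ge-C\Big(t\int_Xm_tm_t'+\norm{m_t}\,\norm{\Pi K_tB}+\norm{\Pi K_tB}^2\Big).
\]
The right-hand side tends to $0$, by \eqref{small}, \eqref{mt} and Lemma \ref{heatB}.

As for $J_2$, we have $\norm{\Pi^\perp K_tT'}^2\le Ct\int_Xm_tm_t'\to0$, so $\Pi^\perp K_t\beta'\to B$ strongly in $L^2$. The forms $\Pi^\perp K_t\beta$ are bounded in $L^2$ and converge to $B$ as currents, hence weakly in $L^2$. Thus $J_2(t)$ tends to $\int_XB\wedge B\wedge\Omega=2\int_X\sigma\wedge\bar\sigma\wedge\Omega$, and the theorem follows.
\end{proof}

\section{Balanced metrics}\label{secBal}

\subsection{The criterion}

\begin{theorem}\label{criterion}
Assume that $X$ has an $(n-2)$-K\"ahler structure satisfying \eqref{P}. Then every exact real current of degree $2$ with positive $(1,1)$-component is of type $(1,1)$. In particular, $X$ is balanced if and only if it is strongly Gauduchon.
\end{theorem}

\begin{proof}
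Let $\beta=d\gamma$ be such a current. Then $\sigma=\beta^{2,0}=\partial\gamma^{1,0}$ is $\partial$-exact, and $[\beta]=0$. By Theorem \ref{energy}, $\sigma\in L^2$ and $\int_X\sigma\wedge\bar\sigma\wedge\Omega\le0$. So $\sigma=0$ by \eqref{P}. The two obstructions in Proposition \ref{HB} thus coincide.
\end{proof}

\begin{remark}
Assume that $n=4$ and that $\beta=T+\sigma+\bar\sigma$ is a smooth exact form with $T\ge0$. Then $\beta^4=T^4+12\,T^2\wedge\sigma\wedge\bar\sigma+6\,\sigma^2\wedge\bar\sigma^2$ is an exact sum of non-negative terms. Hence $\sigma^2=0$, that is, $\sigma$ is decomposable, and transversality of $\Omega$ is enough to get $\sigma=0$. We have not been able to extend this argument to currents.
\end{remark}

\subsection{Numerical conditions}

The arguments of this subsection are classical on surfaces; see \cite{PU} for the first one and \cite{CW} for Hodge theory with forms of Hodge--Riemann type. Consider the real linear map
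\[
F\colon H^1(X,\R)\to H^{0,1}_{\bar\partial}(X),\qquad F[\theta]=[\theta^{0,1}].
\]
It is injective. Indeed, if $\theta^{0,1}=\bar\partial f$, then $0=d\theta=dd^c\operatorname{Im}f$, so $\operatorname{Im}f$ is constant and $\theta$ is exact.

\begin{corollary}\label{numerical}
If $X$ has an $(n-2)$-K\"ahler structure satisfying \eqref{P}, and $b_1=2h^{0,1}$, then $X$ is balanced.
\end{corollary}

\begin{proof}
The map $F$ is bijective. Let $T=d\gamma$ be a positive $(1,1)$-current, with $\gamma$ real. Then $\bar\partial\gamma^{0,1}=0$, so $\gamma^{0,1}=\theta^{0,1}+\bar\partial f$ for a closed real form $\theta$ and a distribution $f$. Hence $T=dd^c\operatorname{Im}f$, and $T=0$ by the maximum principle. Thus $X$ is strongly Gauduchon, and Theorem \ref{criterion} applies.
\end{proof}

The identity $b_1=2h^{0,1}$ holds under the $\partial\bar\partial$-lemma. By the injectivity of $F$, it also holds when $h^{0,1}=0$.

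\begin{corollary}\label{parity}
If $X$ has a closed $(n-2,n-2)$-form $\Omega$ of Hodge--Riemann type, and $b_1$ is even, then $X$ is balanced.
\end{corollary}

\begin{proof}
For any Hermitian metric $\omega$, the form $\omega\wedge\Omega$ is the $(n-1)$-th power of a Hermitian metric \cite{Mi}. By \cite{Ga}, we can rescale $\omega$ so that $dd^c(\omega\wedge\Omega)=0$. If $\alpha$ is a $\bar\partial$-closed $(0,1)$-form, then $\xi_\alpha=d(\alpha+\bar\alpha)$ is a real $(1,1)$-form, and $\xi_{\bar\partial f}=dd^c\operatorname{Im}f$. Hence
\[
\ell[\alpha]=\int_X\xi_\alpha\wedge\omega\wedge\Omega
\]
is a well defined real linear functional on $H^{0,1}_{\bar\partial}(X)$.

Assume that $\ell[\alpha]=0$. The elliptic operator $h\mapsto dd^ch\wedge\omega\wedge\Omega$ has index $0$, and its kernel consists of the constants. Its image is therefore the space of top forms with vanishing integral. Replacing $\alpha$ by $\alpha+i\bar\partial h$ for a suitable real function $h$, we may thus assume that $\xi_\alpha\wedge\omega\wedge\Omega=0$. Since $\omega\wedge\omega\wedge\Omega>0$, the signature assumption gives $\xi_\alpha\wedge\xi_\alpha\wedge\Omega\le0$, with equality only where $\xi_\alpha=0$. This top form is exact, so $\xi_\alpha=0$ and $[\alpha]=F[\alpha+\bar\alpha]$.

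The image of $F$ thus contains $\ker\ell$, whence $2h^{0,1}-1\le b_1\le2h^{0,1}$. As $b_1$ is even, Corollary \ref{numerical} applies.
\end{proof}

\section{Examples}\label{secEx}

We now show that both hypotheses of Theorem \ref{criterion} are needed. The examples are quotients $\Gamma\backslash G$ with left-invariant complex structures, and we identify left-invariant forms with forms on the Lie algebra $\g$.

\subsection{A solvmanifold which is not strongly Gauduchon}

By \cite{MM}, an almost abelian solvmanifold which is $p$-K\"ahler for some $1\le p\le n-2$ is K\"ahler. General solvmanifolds behave differently.

\begin{proposition}
There is a compact solvmanifold of complex dimension $5$ with a closed positive definite $(3,3)$-form and no strongly Gauduchon metric.
\end{proposition}

\begin{proof}
Consider $(1,0)$-forms $\varphi_j=x_j+iy_j$, for $j\in\{0,1,2,+,-\}$. Omitting wedge signs, we introduce the real $(1,1)$-forms
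\[
e_j=x_jy_j,\qquad q_{jk}=x_jy_k+x_ky_j,\qquad r_{jk}=x_jx_k+y_jy_k,\qquad Q=q_{12}+q_{+-}.
\]
The structure equations
\[
d\varphi_1=0,\qquad d\varphi_2=e_1,\qquad d\varphi_\pm=\pm x_0\varphi_\pm,\qquad d\varphi_0=iQ
\]
satisfy $d^2=0$. They define a solvable Lie algebra $\g=\R\ltimes\mathfrak n$ with an integrable complex structure, where $\mathfrak n=\ker x_0$ is nilpotent.

We have $q_{+-}=x_+y_--y_+x_-$. On each of the planes $\langle x_+,y_-\rangle$ and $\langle y_+,x_-\rangle$, the factor $\R$ acts with eigenvalues $e^{\pm s}$, and it fixes the other generators. For $2\cosh s=3$, this action is conjugate in $\mathrm{SL}(2,\R)$ to an integer matrix. So $\mathfrak n$ has a basis with integer structure constants whose $\Z$-span is invariant under this automorphism. The exponential of this span generates an invariant lattice $\Gamma_0$ in the corresponding nilpotent group \cite[Theorem 2.12]{Ra}, and $\Z\ltimes\Gamma_0$ is a cocompact lattice in $G$.

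The form $e_1=dx_2$ is semipositive and exact, so the quotient is not strongly Gauduchon. To construct the $(3,3)$-form, we use the relations
\begin{gather*}
de_1=dq_{12}=dq_{+-}=0,\qquad de_2=e_1y_2,\qquad de_\pm=\pm2x_0e_\pm,\qquad de_0=-x_0Q,\\
dr_{01}=Qy_1,\qquad dr_{02}=Qy_2-x_0e_1,\\
q_{jk}e_j=0,\qquad q_{jk}^2=-2e_je_k,\qquad q_{12}y_1=-e_1y_2,\qquad x_0r_{02}=e_0y_2.
\end{gather*}
They show that each of the following six forms is closed:
\begin{gather*}
(e_2+r_{01})e_+e_-,\qquad e_0\big(e_1e_2+e_+e_-+\tfrac12q_{12}q_{+-}\big),\\
(e_1e_2\mp e_0q_{12})e_\pm,\qquad\big(e_0e_2\mp\tfrac12e_1r_{02}\big)e_\pm.
\end{gather*}
Let $\Theta$ be their sum. The form $\Xi=e_1e_+e_-+e_0e_1e_++e_0e_1e_-$ is closed as well.

A real $(3,3)$-form corresponds to a Hermitian matrix indexed by the ten subsets of $\{0,1,2,+,-\}$ with three elements, and the form is positive definite exactly when the matrix is. The matrix of $\Xi$ is the identity on the three indices $\{1,+,-\}$ and $\{0,1,\pm\}$, and is zero elsewhere. Each off-diagonal entry of $\Theta$ involves one of these three indices, and on the other seven the matrix of $\Theta$ is the identity. Hence $\Theta+N\Xi$ is positive definite for $N$ large.
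\end{proof}

\subsection{A strongly Gauduchon manifold which is not balanced}

The closed forms used below are modelled on those of Alessandrini and Bassanelli for complex parallelizable manifolds \cite{AB}.

\begin{proposition}
There is a compact strongly Gauduchon manifold of some dimension $n$ which is $(n-2)$-K\"ahler and not balanced.
\end{proposition}

\begin{proof}
Let $D$ be a central division algebra of degree $4$ over $\Q(i)$. Set $\mathfrak s=\mathfrak{sl}_1(D)\otimes_{\Q(i)}\C\simeq\mathfrak{sl}(4,\C)$, acting by left multiplication and its dual on the symplectic space $V=(D\oplus D^*)\otimes_{\Q(i)}\C$. Let $\f=\mathfrak s\ltimes(V\oplus\C)$, where $V\oplus\C$ is the Heisenberg algebra of $V$, and let $k=\dim_\C\f$.

The perfect complex Lie algebra $\f$ has no complex subalgebra of codimension $1$ or $2$. Indeed, proper subalgebras of $\mathfrak{sl}(4,\C)$ have codimension at least $3$, so a subalgebra $W$ of codimension at most $2$ projects onto $\mathfrak s$. The image of $W\cap(V\oplus\C)$ in $V$ is then an $\mathfrak s$-submodule of codimension at most $2$, so it equals $V$. Taking brackets, $W$ contains the center, and $W=\f$.

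Let $\psi\in\f^*$ be the coordinate on the center, whose differential in $\f$ is a $(2,0)$-form $\sigma$. We add a closed $(1,0)$-form $\varphi=x+iy$, set $e=x\wedge y$, and change the single equation $d\psi=\sigma$ into
\[
d\psi=\sigma+e.
\]
This defines a real Lie algebra $\g$ with a complex structure, of complex dimension $n=k+1$, containing $\f=\ker\varphi$ as an ideal. It is the Lie algebra of an algebraic group over $\Q$ whose Levi factor $\mathrm{SL}_1(D)$ is anisotropic. The integer points thus form a cocompact lattice \cite{BH}. Let $X$ be the quotient. The $(1,1)$-component of $d\operatorname{Re}\psi$ is $e\ge0$, so $X$ is not balanced.

For $q\in\{k-1,k-2\}$, let $(\xi_j)$ be a basis of $\Lambda^{q-1}\f^*$, viewed as $(q-1,0)$-forms on $\g$, and set
\[
\Psi_q=dd^c\Big(i^{(q-1)^2}\sum_j\xi_j\wedge\bar\xi_j\Big).
\]
This is a closed real $(q,q)$-form, whose restriction to $\f$ is $2\,i^{q^2}\sum_jd\xi_j\wedge d\bar\xi_j$. It is therefore positive on a complex $q$-plane $W\subset\f$, unless $d\xi|_W=0$ for all $\xi\in\Lambda^{q-1}\f^*$. In the latter case, taking $\xi=\lambda\wedge\xi'$ with $\lambda|_W=0$, we get $d\lambda|_W=0$ for all such $\lambda$. Then $W$ would be a subalgebra, which is excluded. So $\Psi_q|_\f$ is transverse.

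The closed form $e\wedge\Psi_{k-2}$ vanishes on the complex $(k-1)$-planes contained in $\f$, on which $\Psi_{k-1}$ is positive, and it is positive on all the others. By compactness of the Grassmannian, $\Psi_{k-1}+Ne\wedge\Psi_{k-2}$ is an $(n-2)$-K\"ahler structure for $N$ large.

Finally, suppose that $X$ carries a non-zero exact positive $(1,1)$-current. Averaging over $X$ as in \cite{Be}, we obtain a non-zero semipositive $(1,1)$-form $T=d\gamma$ with $\gamma\in\g^*$. Stokes' theorem gives $T\wedge e\wedge\Psi_{k-1}=0$, so $T|_\f=0$. Then $\gamma$ vanishes on $[\f,\f]=\f$, so it is a combination of $x$ and $y$, and $T=0$. This contradiction shows that $X$ is strongly Gauduchon.
\end{proof}

\appendix
\section{Technical results}

\subsection{The heat kernel on positive currents}

\begin{proof}[Proof of Lemma \ref{heatT}]
By the short time expansion \cite[Theorems 2.26 and 2.30]{BGV}, the kernel of $K_t$ on $2$-forms is $\kappa_t(x,y)L_{x,y}^*+R_t(x,y)$. Here $L_{x,y}\colon T_xX\to T_yX$ is the Levi-Civita parallel transport along the minimizing geodesic, the scalar function $\kappa_t$ is supported near the diagonal, and
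\[
0\le\kappa_t\le Ct^{-n}e^{-\delta^2/4t},\qquad|R_t|\le Ct\big(1+t^{-n}e^{-\delta^2/4t}\big).
\]
Write $L_{x,y}=L'+L''$, with $L'$ complex linear and $L''$ antilinear. Since the covariant derivative of the complex structure is bounded, $|L''|\le C\delta$. For a real $(1,1)$-covector $\tau$ at $y$, we have
\[
\Pi L_{x,y}^*\tau=L'^*\tau+L''^*\tau,\qquad|L''^*\tau|\le C\delta^2|\tau|,\qquad|\Pi^\perp L_{x,y}^*\tau|\le C\delta|\tau|.
\]
Now $T=\tau\mu$, for a bounded measurable semipositive $(1,1)$-form $\tau$. We set
\[
S_t(x)=\int_X\kappa_t(x,y)\,L'^*\tau(y)\,d\mu(y),
\]
which is semipositive because $L'$ is complex linear. The three estimates follow from $\delta^je^{-\delta^2/4t}\le Ct^{j/2}e^{-\delta^2/8t}$, for $j=0,1,2$.
\end{proof}

\subsection{A commutator estimate}

\begin{proof}[Proof of Lemma \ref{heatB}]
The principal symbol of $\Delta$ is scalar, so $P=\Delta\Pi-\Pi\Delta$ is a differential operator of order at most $1$. Hence $P^*K_r$, and its adjoint $K_rP$, have norm at most $Cr^{-1/2}$ on $L^2$. The derivative of $s\mapsto K_{t-s}\Pi K_sB$ is $K_{t-s}PK_sB$, and this function tends to $K_t\Pi B=0$ as $s\to0$. Integrating from $0$ to $t$ gives the inequality.

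In particular, the operators $t^{-1/2}\Pi K_t\Pi^\perp$ are uniformly bounded on $L^2$. They tend to $0$ on smooth forms, for which $K_tB-B=O(t)$. By density, they tend to $0$ on every $L^2$ form.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} L. Alessandrini, M. Andreatta, \textit{Closed transverse $(p,p)$-forms on compact complex manifolds}, Compositio Math. 61 (1987), 181--200.

\bibitem{AB} L. Alessandrini, G. Bassanelli, \textit{Compact $p$-K\"ahler manifolds}, Geom. Dedicata 38 (1991), 199--210.

\bibitem{Be} F. Belgun, \textit{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. 317 (2000), 1--40.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \textit{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{BH} A. Borel, Harish-Chandra, \textit{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem{Bu} N. Buchdahl, \textit{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999), 287--302.

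\bibitem{CW} X. Chen, R. Wentworth, \textit{The nonabelian Hodge correspondence for balanced hermitian metrics of Hodge--Riemann type}, arXiv:2106.09133.

\bibitem{CT} I. Chiose, M. Toma, \textit{Positive currents on non-k\"ahlerian surfaces}, arXiv:2006.09967.

\bibitem{DNN} T.-C. Dinh, D.-B. Nguyen, V.-A. Nguyen, \textit{Siu's analyticity theorem for positive pluriharmonic currents}, arXiv:2606.29680.

\bibitem{EM} H. El Mir, \textit{Sur le prolongement des courants positifs ferm\'es}, Acta Math. 153 (1984), 1--45.

\bibitem{FGM} A. Fino, G. Grantcharov, A. Mainenti, \textit{$p$-K\"ahler structures on fibrations and reductive Lie groups}, arXiv:2601.21849.

\bibitem{FM24} A. Fino, A. Mainenti, \textit{A note on $p$-K\"ahler structures on compact quotients of Lie groups}, Ann. Mat. Pura Appl. 203 (2024).

\bibitem{FM} A. Fino, A. Mainenti, \textit{On the existence of balanced metrics of Hodge--Riemann type}, arXiv:2408.14377.

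\bibitem{FS} J. E. Forn\ae ss, N. Sibony, \textit{Harmonic currents of finite energy and laminations}, Geom. Funct. Anal. 15 (2005), 962--1003.

\bibitem{Ga} P. Gauduchon, \textit{Le th\'eor\`eme de l'excentricit\'e nulle}, C. R. Acad. Sci. Paris 285 (1977), 387--390.

\bibitem{HL} R. Harvey, H. B. Lawson, \textit{An intrinsic characterization of K\"ahler manifolds}, Invent. Math. 74 (1983), 169--198.

\bibitem{La1} A. Lamari, \textit{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999), 263--285.

\bibitem{La2} A. Lamari, \textit{Le c\^one k\"ahl\'erien d'une surface}, J. Math. Pures Appl. 78 (1999), 249--263.

\bibitem{MM} A. Mainenti, A. Moroianu, \textit{Special structures on almost abelian solvmanifolds}, arXiv:2606.09583.

\bibitem{Mi} M. L. Michelsohn, \textit{On the existence of special metrics in complex geometry}, Acta Math. 149 (1982), 261--295.

\bibitem{Po13} D. Popovici, \textit{Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. 194 (2013), 515--534.

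\bibitem{Po15} D. Popovici, \textit{Aeppli cohomology classes associated with Gauduchon metrics on compact complex manifolds}, Bull. Soc. Math. France 143 (2015), 763--800.

\bibitem{PU} D. Popovici, L. Ugarte, \textit{Compact complex manifolds with small Gauduchon cone}, Proc. London Math. Soc. 116 (2018), 1161--1186.

\bibitem{Ra} M. S. Raghunathan, \textit{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Si} N. Sibony, \textit{Quelques probl\`emes de prolongement de courants en analyse complexe}, Duke Math. J. 52 (1985), 157--197.

\bibitem{Sk} H. Skoda, \textit{Prolongement des courants positifs ferm\'es de masse finie}, Invent. Math. 66 (1982), 361--376.

\bibitem{Ti} V. A. Timorin, \textit{Mixed Hodge--Riemann bilinear relations in a linear context}, Funct. Anal. Appl. 32 (1998), 268--272.

\end{thebibliography}

\end{document}
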